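\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{restatedtheorem}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\dist}{dist}

\title{Optimal error bounds for pivoting on a random sketch}
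\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A standard way to select $k$ columns of a large matrix is to compress it to $k$
rows with a Gaussian sketch and then pivot on the sketch. The best previous bound
on the expected squared Frobenius error of this procedure is $k+1$ times the error
of the randomized SVD built from the same sketch. We prove that for randomly
pivoted QR on the orthonormalized sketch, the factor is at most $(k+1)/(k-1)$, for
every matrix. Consequently, $(r+2)/\varepsilon+r+1$ columns come within a factor
$1+\varepsilon$ of the best rank-$r$ error, which is asymptotically the smallest
number possible for any method. The same sketch gives a CUR decomposition within a
further factor of two, and the column bound extends to functions of two variables.

We also show that no choice of pivots gives the LU approximation itself a
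constant-factor guarantee, and we prove convergence rates for LU with ordinary
partial pivoting on a sketch.
\end{abstract}

\section{Introduction}

Pivoted QR and LU approximate a matrix $A\in\R^{M\times N}$ using a few of its own
columns. When $A$ is large, the pivots are usually chosen from a sketch
\[
    X=\Omega A,
    \qquad
    \Omega\in\R^{k\times M}\ \text{standard Gaussian}.
\]
A pivoted factorization of the short matrix $X$ returns a set $J$ of $k$ column
indices, and $A$ is approximated by $P_JA$, where $P_J$ is the orthogonal projector
onto the span of those columns of $A$. This is the basis of randomized interpolative
and CUR decompositions
\cite{Liberty2007,HMT2011,DongMartinsson2023,Pearce2025,CortinovisKressner2026}.

The natural benchmark is the randomized SVD, which uses the same sketch and is not
restricted to columns of $A$. Its approximation is $A\Pi$, where $\Pi$ is the
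orthogonal projector onto the row space of $X$. For $0\le r\le k-2$ it satisfies
\cite[proof of Theorem~10.5]{HMT2011}
\begin{equation}
    \E\norm{A-A\Pi}_F^2\le\frac{k-1}{k-r-1}\,\tau_r^2,
    \qquad
    \tau_r^2:=\sum_{j>r}\sigma_j(A)^2 .
    \label{eq:rsvd}
\end{equation}
Here $\tau_r$ is the smallest Frobenius error of any rank-$r$ approximation.

Existing analyses bound the error of the selected columns by that of the randomized
SVD times an amplification factor. For the squared error, this factor is exponential
in $k$ under greedy pivoting \cite{DongMartinsson2023} and of order $kN$ under strong
rank-revealing QR \cite[Lemma~5.1]{HMT2011}. The best bound is for the adaptive
randomized pivoting of Cortinovis and Kressner
\cite{CortinovisKressner2026,Epperly2025}, which applies randomly pivoted QR to an
orthonormal basis of the row space of $X$. It gives
\begin{equation}
    \E\norm{A-P_JA}_F^2\le(k+1)\,\E\norm{A-A\Pi}_F^2 .
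    \label{eq:arp}
\end{equation}
The factor $k+1$ grows with the number of columns. Thus \eqref{eq:arp} never
certifies a constant multiple of $\tau_r^2$, and under the decay
$\sigma_j(A)=\cO(j^{-p})$ it shows convergence only for $p>1$.

For pivoting on $A$ itself, much more is now known. Gilles \cite{Gilles2026} obtained
convergence rates for greedy QR and LU by writing the product of the pivots as a
determinant, and left sketch-based pivoting as an open problem. Epperly
\cite{Epperly2026} and Divan and Gilles \cite{DivanGilles2026} used determinants to
analyze randomly pivoted factorizations. These results require each pivot to be
chosen, exactly or approximately, according to the true residual. A sketch with only
as many rows as there are pivots does not provide that information.

We prove that the restriction to columns nevertheless costs almost nothing. For the
same algorithm as in \eqref{eq:arp}, and for every matrix,
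\begin{equation}
    \E\norm{A-P_JA}_F^2\le\frac{k+1}{k-1}\,\E\norm{A-A\Pi}_F^2 .
    \label{eq:main}
\end{equation}
In particular, for all $0\le r\le k-2$ simultaneously,
\begin{equation}
    \E\norm{A-P_JA}_F^2\le\frac{k+1}{k-r-1}\,\tau_r^2 .
    \label{eq:main-relative}
\end{equation}
No method can do substantially better, since there are matrices for which every set
of $k$ columns loses a factor $1+r/k-o(1)$
\cite{GuruswamiSinop2012,Boutsidis2014}. Up to a shift of two in the denominator,
\eqref{eq:main-relative} is the bound $(k+1)/(k+1-r)$ of Guruswami and Sinop
\cite{GuruswamiSinop2012} for exact volume sampling. Here it is attained from the
single product $\Omega A$ and $\cO(Nk^2)$ further operations.

The improvement depends on the randomness of the sketch, and does not follow from
its accuracy. If the row space of $X$ is replaced by the exact leading singular
subspace, the same pivoting rule can lose a factor of order $r$ against $\tau_r^2$,
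however large $k$ is. Our proof instead computes the distribution of $J$ after
averaging over $\Omega$. It is volume sampling multiplied by a weight that depends
only on the span of the selected columns and increases with that span.

We obtain three further results. First, pivoting on the selected columns gives rows
that satisfy the same bound, so one sketch suffices for a CUR decomposition. Second,
the LU approximation on these rows and columns loses one more factor of $k+1$, and a
loss of order at least $\sqrt r$ is unavoidable for every pivoting strategy when $k$
is proportional to $r$. Third, ordinary partial pivoting on the sketch converges
under algebraic and geometric singular-value decay. This last bound is weaker than
\eqref{eq:main}, but it answers the question of \cite{Gilles2026} for the greedy
method of \cite{DongMartinsson2023}.

Section~\ref{sec:matrix} contains the results for matrices, Section~\ref{sec:function}
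treats functions, and Section~\ref{sec:conclusion} lists what remains open. The lower
bound for LU is proved in the appendix.

\section{Matrix case}
\label{sec:matrix}

\subsection{Background and notation}

Fix $k\ge2$, and let $A\in\R^{M\times N}$ have rank $n>k$. (If $n\le k$, then $n$
pivots reproduce $A$ exactly.) Fix a thin SVD $A=U\Sigma V^\top$ with singular values
$\sigma_1\ge\cdots\ge\sigma_n>0$, and let $A_r$ be its truncation to rank $r$. We write
$[n]=\{1,\ldots,n\}$ and
\[
    \lambda_j:=\sigma_j^2,
    \qquad
    \Lambda:=\Sigma^2,
    \qquad
    \lambda^S:=\prod_{j\in S}\lambda_j,
    \qquad
    e_k(\lambda):=\sum_{\abs S=k}\lambda^S .
\]
Submatrices are denoted by $A_{I,J}$, with a colon for all indices. We abbreviate
$S\cup\{j\}$ and $S\setminus\{j\}$ by $S+j$ and $S-j$. The largest Euclidean norm of a
column of $A$ is $\norm A_{2,\infty}$, and $P_W$ is the orthogonal projector onto a
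subspace $W$.

For a matrix $B$ with $m$ columns, put $\vol(B):=\det(B^\top B)^{1/2}$. We use two
elementary identities:
\begin{align}
    \vol([B\ \ b])&=\vol(B)\,\dist(b,\range B),
    \label{eq:base-height}\\
    \vol(B)^2\det\bigl((P_{\range B})_{F,F}\bigr)
    &=\sum_{\abs S=m,\ S\supseteq F}\det(B_{S,:})^2 .
    \label{eq:marginal}
\end{align}
The case $F=\emptyset$ of \eqref{eq:marginal} is the Cauchy--Binet formula. The general
case follows by applying that formula to
\[
    \det\bigl(B^\top(\Id+\diag(x))B\bigr)
    =\vol(B)^2\det\bigl(\Id+\diag(x)P_{\range B}\bigr)
\]
and comparing the coefficients of $\prod_{a\in F}x_a$.

Let $X\in\R^{k\times N}$ have rank $k$, and let the rows of $Q\in\R^{k\times N}$ be an
orthonormal basis of its row space. Randomly pivoted QR on $Q$ is the iteration
$Q^{(0)}=Q$,
\begin{equation}
    \Prob\bigl(j_t=j\mid Q^{(t-1)}\bigr)
    =\frac{\lVert Q^{(t-1)}_{:,j}\rVert_2^2}{\lVert Q^{(t-1)}\rVert_F^2},
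    \qquad
    Q^{(t)}=(\Id-q_tq_t^\top)Q^{(t-1)},
    \qquad t=1,\ldots,k,
    \label{eq:rpqr}
\end{equation}
where $q_t$ is the column $Q^{(t-1)}_{:,j_t}$ scaled to unit length. The distribution
of its pivots is well known \cite{Hough2006,Epperly2025}.

\begin{lemma}[Pivot-product identity]
\label{lem:pivot-product}
The set $J=\{j_1,\ldots,j_k\}$ produced by \eqref{eq:rpqr} has distribution
\[
    \Prob(J)=\det(Q_{:,J})^2=\frac{\det(X_{:,J})^2}{\det(XX^\top)} .
\]
\end{lemma}

\begin{proof}
Since $QQ^\top=\Id$, we have $\lVert Q^{(t-1)}\rVert_F^2=k-t+1$. By
\eqref{eq:base-height}, the squared norms of the pivot columns have product
$\det(Q_{:,J})^2$. Each of the $k!$ orderings of $J$ therefore has probability
$\det(Q_{:,J})^2/k!$.
\end{proof}

This distribution depends only on the row space $H$ of $X$, and we denote it by
$\cD(H)$. Through Section~\ref{subsec:lu}, $X=\Omega A$, where $\Omega$ has independent
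$N(0,1)$ entries, and $J$ is obtained from $X$ by \eqref{eq:rpqr}. Expectations are
over both the sketch and the pivots.

\subsection{Averaging over the sketch}

Replacing $A$ by $U^\top A$ and $\Omega$ by $\Omega U$ changes neither $X$ nor any column
approximation error. In this subsection and in the proof of Theorem~\ref{thm:main},
we may thus assume that
\begin{equation}
    A=\Sigma V^\top\in\R^{n\times N},
    \qquad
    \Omega\in\R^{k\times n},
    \qquad
    XX^\top=\Omega\Lambda\Omega^\top .
    \label{eq:reduction}
\end{equation}

The next lemma is the main ingredient of the paper. It shows that the average of a
ratio of $k\times k$ determinants involves only $2\times2$ minors of a projector.

\begin{lemma}[Gaussian determinant ratio]
\label{lem:gaussian}
There are finite numbers $\phi_{ab}=\phi_{ba}\ge0$, for distinct $a,b\in[n]$, that
depend only on $k$ and $\Lambda$ and have the following properties.
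\begin{enumerate}
\item If $a<a'$ and $b\notin\{a,a'\}$, then $\phi_{ab}\le\phi_{a'b}$.
\item For a subspace $W\subseteq\R^n$ of any dimension, define
\[
    h(W):=\sum_{a<b}\phi_{ab}\det\bigl((P_W)_{\{a,b\},\{a,b\}}\bigr).
\]
Then, for every $B\in\R^{n\times k}$,
\begin{equation}
    \E\,\frac{\det(\Omega B)^2}{\det(\Omega\Lambda\Omega^\top)}
    =\vol(B)^2\,h(\range B).
    \label{eq:gaussian}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:gaussian} vanish if $B$ is rank deficient. Otherwise, by a QR
factorization, we may assume that $B$ has orthonormal columns. Put $P=BB^\top$.

The matrix $\Omega\Lambda\Omega^\top$ is almost surely positive definite, so
\begin{equation}
    \frac1{\det(\Omega\Lambda\Omega^\top)}
    =\frac1{(2\pi)^k}\int_{\R^{k\times2}}
    \exp\Bigl(-\tfrac12\tr\bigl(ZZ^\top\Omega\Lambda\Omega^\top\bigr)\Bigr)\,dZ .
    \label{eq:inverse-det}
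\end{equation}
Fix $Z$, and write $ZZ^\top=O\diag(t_1,t_2,0,\ldots,0)O^\top$ with $O$ orthogonal and
$t_1\ge t_2\ge0$. Replacing $\Omega$ by $O\Omega$ preserves both its distribution and
$\det(\Omega B)^2$. Hence, with $\omega_1^\top,\ldots,\omega_k^\top$ denoting the rows of
$\Omega$, the expectation of $\det(\Omega B)^2$ times the integrand in
\eqref{eq:inverse-det} is
\begin{equation}
    \E\Bigl[\det(\Omega B)^2
    \exp\bigl(-\tfrac12t_1\omega_1^\top\Lambda\omega_1
              -\tfrac12t_2\omega_2^\top\Lambda\omega_2\bigr)\Bigr].
    \label{eq:tilted}
\end{equation}
Define
\[
    \kappa_a(t):=\frac1{1+t\lambda_a},
    \qquad
    K_i:=\diag\bigl(\kappa_a(t_i)\bigr)_{a\in[n]},
    \qquad
    D(t):=\prod_{a}(1+t\lambda_a).
\]
For $i=1,2$, the exponential weight turns the law of $\omega_i$ into $D(t_i)^{-1/2}$
times the Gaussian law with covariance $K_i$. The other rows are unaffected.

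The vectors $B^\top\omega_3,\ldots,B^\top\omega_k$ are independent standard Gaussian
vectors in $\R^k$. By \eqref{eq:base-height}, averaging $\det(\Omega B)^2$ over them
gives
\[
    (k-2)!\,
    \bigl[(\omega_1^\top P\omega_1)(\omega_2^\top P\omega_2)
          -(\omega_1^\top P\omega_2)^2\bigr].
\]
For independent $\omega_i\sim N(0,K_i)$, the bracket has mean
\[
    \tr(PK_1)\tr(PK_2)-\tr(PK_1PK_2)
    =\sum_{a\ne b}\kappa_a(t_1)\kappa_b(t_2)\,(P_{aa}P_{bb}-P_{ab}^2).
\]
This evaluates \eqref{eq:tilted}. Every term is nonnegative, so we may integrate over
$Z$ by Tonelli's theorem. We obtain \eqref{eq:gaussian} with
\[
    \phi_{ab}:=\frac{(k-2)!}{(2\pi)^k}\int_{\R^{k\times2}}
    \frac{\kappa_a(t_1)\kappa_b(t_2)+\kappa_b(t_1)\kappa_a(t_2)}
         {\sqrt{D(t_1)D(t_2)}}\,dZ .
\]
Property~1 holds because $\kappa_a(t)$ is nondecreasing in $a$. For finiteness, let $B$
consist of the coordinate vectors indexed by a $k$-element set $S$ containing $a$ and
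$b$. Cauchy--Binet gives
$\det(\Omega\Lambda\Omega^\top)\ge\lambda^S\det(\Omega_{:,S})^2$, so
$\phi_{ab}\le1/\lambda^S$.
\end{proof}

We record three consequences. If $W\subseteq W'$, then $P_W\preceq P_{W'}$. Principal
minors of positive semidefinite matrices respect this order, so
\begin{equation}
    W\subseteq W'\quad\Longrightarrow\quad h(W)\le h(W').
    \label{eq:monotone}
\end{equation}
Next, put $\phi(S):=\sum_{a,b\in S,\,a<b}\phi_{ab}$. By \eqref{eq:marginal}, for
$B\in\R^{n\times m}$ with any number of columns,
\begin{equation}
    \vol(B)^2\,h(\range B)=\sum_{\abs S=m}\det(B_{S,:})^2\,\phi(S).
    \label{eq:expansion}
\end{equation}
Finally, let $W_J:=\range A_{:,J}$. Lemmas~\ref{lem:pivot-product}
and~\ref{lem:gaussian} show that the unconditional distribution of the pivots is
\begin{equation}
    \Prob(J)=\vol(A_{:,J})^2\,h(W_J).
    \label{eq:law}
\end{equation}

If $h(W_J)$ were constant, \eqref{eq:law} would be volume sampling
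\cite{Deshpande2006}. The idea of comparing Gaussian sketches with determinantal
distributions appears in \cite{Derezinski2020}, where it yields approximate formulas
for the error of the randomized SVD. The representation \eqref{eq:inverse-det} is a
standard device of random matrix theory.

\subsection{Optimal bound for QR}

We prove \eqref{eq:main} for every truncation of $A$. The case $r=n$ is
\eqref{eq:main} itself.

\begin{theorem}[Comparison with the randomized SVD]
\label{thm:main}
For every $1\le r\le n$,
\[
    \E\norm{A_r-P_JA_r}_F^2\le\frac{k+1}{k-1}\,\E\norm{A_r-A_r\Pi}_F^2 .
\]
\end{theorem}

\begin{proof}
Assume \eqref{eq:reduction}. Then $u_j$ is the $j$th coordinate vector of $\R^n$, and
\[
    \norm{A_r-P_JA_r}_F^2=\sum_{j\le r}\dist(\sigma_ju_j,W_J)^2,
    \qquad
    \norm{A_r-A_r\Pi}_F^2=\sum_{j\le r}\lambda_j(1-v_j^\top\Pi v_j).
\]
Below, $S$ and $T$ range over subsets of $[n]$ of sizes $k$ and $k+1$. Since
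$AA^\top=\Lambda$, Cauchy--Binet gives
\begin{equation}
    \sum_{\abs J=k}\det(A_{S,J})^2=\lambda^S .
    \label{eq:sum-over-J}
\end{equation}

Fix $j$, and put $B_J:=[A_{:,J}\ \ \sigma_ju_j]$. The minor of $B_J$ on the rows $T$ is
$\pm\sigma_j\det(A_{T-j,J})$ if $j\in T$, and zero otherwise. Using \eqref{eq:law},
\eqref{eq:base-height}, \eqref{eq:monotone}, \eqref{eq:expansion} and
\eqref{eq:sum-over-J} in turn,
\begin{align}
    \E\dist(\sigma_ju_j,W_J)^2
    &=\sum_J\vol(B_J)^2\,h(W_J)
    \le\sum_J\vol(B_J)^2\,h(\range B_J)\notag\\
    &=\sum_J\sum_{T\ni j}\lambda_j\det(A_{T-j,J})^2\,\phi(T)
    =\sum_{T\ni j}\lambda^T\phi(T).
    \label{eq:column-error}
\end{align}

We now compute the error of the randomized SVD. The number $v_j^\top\Pi v_j$ is the
$j$th diagonal entry of the projector onto $\range(\Sigma\Omega^\top)$. By
\eqref{eq:marginal},
\[
    1-v_j^\top\Pi v_j
    =\sum_{S\not\ni j}\lambda^S
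    \frac{\det(\Omega_{:,S})^2}{\det(\Omega\Lambda\Omega^\top)} .
\]
The last ratio has mean $\phi(S)$ by \eqref{eq:gaussian}, and so
\begin{equation}
    \E\,\lambda_j(1-v_j^\top\Pi v_j)=\sum_{T\ni j}\lambda^T\phi(T-j).
    \label{eq:rsvd-error}
\end{equation}

It remains to compare \eqref{eq:column-error} with \eqref{eq:rsvd-error}. Fix $T$, and
for $j\in T$ put
\[
    d_j:=\phi(T)-\phi(T-j)=\sum_{b\in T-j}\phi_{jb}.
\]
These $k+1$ numbers sum to $2\phi(T)$. By property~1 of Lemma~\ref{lem:gaussian}, they
are nondecreasing in $j$. Their average over the initial segment $T\cap[r]$, when it is
nonempty, is therefore at most $2\phi(T)/(k+1)$. Hence
\[
    \sum_{j\in T\cap[r]}\phi(T-j)\ge\frac{k-1}{k+1}\sum_{j\in T\cap[r]}\phi(T).
\]
Multiplying by $\lambda^T$ and summing over $T$ proves the theorem.
\end{proof}

The constant cannot be taken below $1$. If the columns of $A$ are orthogonal, then
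$\norm{A-P_JA}_F^2$ has conditional mean exactly $\norm{A-A\Pi}_F^2$ given $\Omega$.

Let $[P_JA]_r$ be a best rank-$r$ approximation of $P_JA$. It is also a best
approximation of $A$ among matrices of rank at most $r$ with columns in $W_J$.

\begin{corollary}[Relative error]
\label{cor:relative}
For every $0\le r\le k-2$,
\[
    \E\norm{A-P_JA}_F^2
    \le\E\norm{A-[P_JA]_r}_F^2
    \le\frac{k+1}{k-r-1}\,\tau_r^2 .
\]
In particular, both errors are at most $(1+\varepsilon)\tau_r^2$ when
$k\ge(r+2)/\varepsilon+r+1$.
\end{corollary}

\begin{proof}
The first inequality and the case $r=0$ are immediate. The matrices $A-A_r$ and
$A_r-P_JA_r$ have orthogonal row spaces, so
\[
    \norm{A-[P_JA]_r}_F^2\le\norm{A-P_JA_r}_F^2=\tau_r^2+\norm{A_r-P_JA_r}_F^2 .
\]
Split $\Omega U=[G_1\ \ G_2]$ after the $r$th column, and split $U$, $\Sigma$ and $V$
accordingly. The rows of $U_1G_1^\dagger X=A_r+U_1G_1^\dagger G_2\Sigma_2V_2^\top$ lie in
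the row space of $X$. Therefore
\[
    \E\norm{A_r-A_r\Pi}_F^2
    \le\E\,\lVert G_1^\dagger G_2\Sigma_2\rVert_F^2
    =\tau_r^2\,\E\,\lVert G_1^\dagger\rVert_F^2
    =\frac{r}{k-r-1}\,\tau_r^2,
\]
where the last equality is the mean of an inverse Wishart trace
\cite[Proposition~10.1]{HMT2011}. Apply Theorem~\ref{thm:main} and use
$r(k+1)/(k-1)\le r+2$.
\end{proof}

The columns are selected after one pass over $A$, with no knowledge of $r$ or of the
singular values. Forming $P_JA$ takes a second pass, as does forming $A\Pi$.

A more accurate subspace need not give better columns. The following example shows
that Corollary~\ref{cor:relative} fails for the exact singular vectors.

\begin{proposition}[Exact singular vectors]
\label{prop:exact}
For all $1\le r\le k$, there is a matrix $A$ with $\sigma_k>\sigma_{k+1}>0$ such that a
set $J_*$ drawn from $\cD(\operatorname{span}(v_1,\ldots,v_k))$ satisfies
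\[
    \E\norm{A-P_{J_*}A}_F^2\ge\frac{r+1}{6}\,\tau_r^2 .
\]
\end{proposition}

\begin{proof}
Let $O$ be an orthogonal matrix of order $r+k$ whose first $r$ columns have no
vanishing $r\times r$ minor. For $L>2$, take
\[
    A=\diag(B,\,2\,\Id_{k-r}),
    \qquad
    B=\diag(L\,\Id_r,\,\Id_k)\,O^\top .
\]
Then $\tau_r^2=k+4(k-r)\le5k$. The set $J_*$ consists of all columns of the second block
and a set $J_0$ of $r$ columns of $B$. The probability of $J_0$ is
\[
    \det(O_{J_0,[r]})^2=\lim_{L\to\infty}L^{-2r}\vol(B_{:,J_0})^2>0 .
\]
By \eqref{eq:base-height} and Cauchy--Binet, as $L\to\infty$,
\[
    L^{-2r}\sum_{J_0}\vol(B_{:,J_0})^2\norm{B-P_{J_0}B}_F^2
    =(r+1)L^{-2r}\sum_{\abs{J_1}=r+1}\vol(B_{:,J_1})^2
    \longrightarrow(r+1)k .
\]
The expected squared error thus tends to $(r+1)k$, and any sufficiently large $L$ works.
\end{proof}

\subsection{Bounds for CUR and LU}
\label{subsec:lu}

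To select rows without a second sketch, we pivot on the chosen columns, as in
\cite{DongMartinsson2023}. That is, given $J$, we draw $I$ from $\cD(\range A_{:,J})$ by
applying \eqref{eq:rpqr} with $X$ replaced by $A_{:,J}^\top$. This takes $\cO(Mk^2)$
operations. Let $\widetilde P_I$ be the projector onto the row space of $A_{I,:}$.

There are two approximations on these rows and columns:
\[
    P_JA\widetilde P_I=A_{:,J}\bigl(A_{:,J}^\dagger A\,A_{I,:}^\dagger\bigr)A_{I,:},
    \qquad
    \widehat A(I,J):=A_{:,J}A_{I,J}^{-1}A_{I,:} .
\]
The first is the CUR decomposition with the optimal middle factor. The second is the
cross approximation, which LU produces after eliminating the rows $I$ and columns $J$.

We need the stochastic domination theorem of Lyons \cite[Theorem~6.2]{Lyons2003}. It
states that if $H\subseteq H'$ are subspaces of $\R^N$, and $\eta$ is a real function on
subsets of $[N]$ that is nondecreasing under inclusion, then
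\begin{equation}
    \E_{J\sim\cD(H)}\,\eta(J)\le\E_{L\sim\cD(H')}\,\eta(L).
    \label{eq:lyons}
\end{equation}

\begin{theorem}[Rows and columns from one sketch]
\label{thm:cur}
Let $\mathcal E:=\frac{k+1}{k-1}\,\E\norm{A-A\Pi}_F^2$. Then
\[
    \E\,\lVert A-A\widetilde P_I\rVert_F^2\le\mathcal E,
    \qquad
    \E\,\lVert A-P_JA\widetilde P_I\rVert_F^2\le2\,\mathcal E,
    \qquad
    \E\,\lVert A-\widehat A(I,J)\rVert_F^2\le(k+1)\,\mathcal E .
\]
Moreover, $\mathcal E\le\frac{k+1}{k-r-1}\,\tau_r^2$ for every $0\le r\le k-2$.
\end{theorem}

\begin{proof}
The last claim is \eqref{eq:rsvd}. For any $L\subseteq[N]$, define
$\eta(L):=h(\range(U^\top A_{:,L}))$. This function is nondecreasing by
\eqref{eq:monotone}. By \eqref{eq:expansion} and Cauchy--Binet,
\[
    \sum_{\abs L=k+1}\vol(A_{:,L})^2\,\eta(L)=\sum_{\abs T=k+1}\lambda^T\phi(T)=:\Theta .
\]
Summing \eqref{eq:rsvd-error} over all $j$ and using
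$\sum_{j\in T}\phi(T-j)=(k-1)\phi(T)$ shows that $\mathcal E=(k+1)\Theta$.

Let $H_I$ and $v_I$ denote the row space and the volume of the rows $A_{I,:}$. By
\eqref{eq:law} and Lemma~\ref{lem:pivot-product},
\[
    \Prob(I,J)=\det(A_{I,J})^2\,\eta(J),
    \qquad
    \Prob(I)=v_I^2\;\E_{J\sim\cD(H_I)}\,\eta(J)
    \quad\text{if }v_I>0 .
\]
Also, $\lVert A-A\widetilde P_I\rVert_F^2=\sum_{i\notin I}v_{I+i}^2/v_I^2$ by
\eqref{eq:base-height}. Summing over the pairs $(I,i)$ with $v_{I+i}>0$, and applying
\eqref{eq:lyons} to $H_I\subseteq H_{I+i}$, we get
\begin{align*}
    \E\,\lVert A-A\widetilde P_I\rVert_F^2
    &=\sum_{I,i}v_{I+i}^2\;\E_{J\sim\cD(H_I)}\,\eta(J)
    \le\sum_{I,i}\ \sum_{\abs L=k+1}\det(A_{I+i,L})^2\,\eta(L)\\
    &=(k+1)\sum_{\abs L=k+1}\vol(A_{:,L})^2\,\eta(L)
    =\mathcal E .
\end{align*}
This is the first bound. The second follows from it and Theorem~\ref{thm:main}, because
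\[
    \lVert A-P_JA\widetilde P_I\rVert_F^2
    =\norm{A-P_JA}_F^2+\lVert P_J(A-A\widetilde P_I)\rVert_F^2 .
\]

For the third bound we argue as in
\cite{ZamarashkinOsinsky2018,CortinovisKressner2026}. The residual
$A-\widehat A(I,J)$ vanishes on the rows $I$ and columns $J$, and its other entries are
$\pm\det(A_{I+i,J+j})/\det(A_{I,J})$. Averaging over $I$ for fixed $J$ gives
\[
    \E\bigl[\lVert A-\widehat A(I,J)\rVert_F^2\bigm|J\bigr]
    \le\sum_{j\notin J}\sum_{I}\sum_{i\notin I}
    \frac{\det(A_{I+i,J+j})^2}{\vol(A_{:,J})^2}
    =(k+1)\norm{A-P_JA}_F^2 .
\]
Now apply Theorem~\ref{thm:main} again.
\end{proof}

For $k=2r$, the CUR decomposition is thus within a constant factor of $\tau_r^2$, while
the bound for LU is $\cO(r)\,\tau_r^2$. The bounds for randomly pivoted LU in
\cite{DivanGilles2026} also carry an extra factor of order $k$ relative to QR. The next
theorem shows that a polynomial loss is intrinsic to the LU approximation.

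\begin{theorem}[Lower bound for every pivoting strategy]
\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $1\le r\le k$, some matrix $A$
with $\tau_r>0$ satisfies
\[
    \lVert A-\widehat A(I,J)\rVert_F^2
    \ge c\,\sqrt{\frac{r}{\log(2k/r)}}\;\tau_r^2
\]
for all $I,J$ such that $\abs I=\abs J\le k$ and $A_{I,J}$ is invertible.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. In the worst case, therefore, LU cannot come
within a fixed factor of $\tau_r$ unless the number of pivots is exponential in $r$.

\subsection{Geometric-mean bound for partial pivoting}
\label{subsec:lupp}

We now turn to the greedy method of \cite{DongMartinsson2023}, which is LU with partial
pivoting on $X^\top$. With $\omega_t^\top$ the $t$th row of $\Omega$, set $F^{(0)}=A$ and
\begin{equation}
    x_t:=\omega_t^\top F^{(t-1)},
    \qquad
    j_t\in\operatorname*{arg\,max}_j\abs{(x_t)_j},
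    \qquad
    F^{(t)}:=F^{(t-1)}-\frac{F^{(t-1)}_{:,j_t}\,x_t}{(x_t)_{j_t}} .
    \label{eq:lupp}
\end{equation}
Multiplying by $\Omega$ shows that $\Omega F^{(t)}$ is the residual of Gaussian
elimination on $X$ with pivot locations $(1,j_1),\ldots,(t,j_t)$. The indices can
therefore be computed from $X$ alone. We denote their set after $k$ steps by
$J_{\mathrm{LU}}$.

\begin{theorem}[Partial pivoting on a sketch]
\label{thm:lupp}
The iteration \eqref{eq:lupp} satisfies
\[
    \E\norm{A-P_{J_{\mathrm{LU}}}A}_{2,\infty}
    \le\E\min_{0\le t<k}\lVert F^{(t)}\rVert_{2,\infty}
    \le4\,\bigl(k!\,e_k(\lambda)\bigr)^{1/(2k)} .
\]
\end{theorem}

\begin{proof}
The columns of $A-F^{(t)}$ lie in the span of $A_{:,j_1},\ldots,A_{:,j_t}$. This gives the
first inequality, and it shows that $F^{(t)}\ne0$ for $t\le k$.

Let $f_t$ be the first column of largest norm in $F^{(t-1)}$. It depends only on
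$\omega_1,\ldots,\omega_{t-1}$, so the variables $g_t:=\omega_t^\top f_t/\norm{f_t}_2$ are
independent and standard Gaussian. The pivot $p_t:=(x_t)_{j_t}$ satisfies
$\abs{p_t}\ge\abs{g_t}\,\lVert F^{(t-1)}\rVert_{2,\infty}$. As in \cite{Gilles2026}, the
product of the pivots is a determinant:
\[
    \prod_{t=1}^kp_t^2=\det(X_{:,J_{\mathrm{LU}}})^2\le\det(XX^\top).
\]
It follows that
\[
    \min_{0\le t<k}\lVert F^{(t)}\rVert_{2,\infty}
    \le\det(XX^\top)^{1/(2k)}\prod_{t=1}^k\abs{g_t}^{-1/k}.
\]
By Cauchy--Binet, $\E\det(XX^\top)=k!\,e_k(\lambda)$. H\"older's inequality with
exponents $2k$ and $2k/(2k-1)$ then bounds the expectation of the right-hand side by
\[
    \bigl(k!\,e_k(\lambda)\bigr)^{1/(2k)}\bigl(\E\abs{g_1}^{-s}\bigr)^{1/s},
    \qquad
    s=\frac2{2k-1}\le\frac23 .
\]
The last factor is nondecreasing in $s$. At $s=2/3$ it equals
$(2^{-1/3}\Gamma(1/6)/\sqrt\pi)^{3/2}<4$.
\end{proof}

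The change of norm is necessary. Let $A$ consist of $k$ orthogonal columns of length
$L$ and $m$ copies of a unit vector orthogonal to them. For large $L$, partial pivoting
selects the $k$ long columns with high probability, whatever the value of $m$. The
squared Frobenius error is then $m$, although $\tau_1^2\le kL^2$. The greedy rule thus
has no analogue of Corollary~\ref{cor:relative}.

\subsection{Rates under singular-value decay}

\begin{corollary}[Rates under singular-value decay]
\label{cor:rates}
Suppose that $\sigma_j\le Cj^{-p}$ with $p>1/2$, or that $\sigma_j\le C\rho^j$ with
$0<\rho<1$. Then the following bounds hold, with constants that depend only on $C$ and
on $p$ or $\rho$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|cc}
     & \sigma_j\le Cj^{-p} & \sigma_j\le C\rho^j\\ \hline
    \E\norm{A-P_JA}_F,\quad \E\,\lVert A-P_JA\widetilde P_I\rVert_F
    & \cO(k^{1/2-p}) & \cO(\sqrt k\,\rho^k)\\
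    \E\,\lVert A-\widehat A(I,J)\rVert_F
    & \cO(k^{1-p}) & \cO(k\rho^k)\\
    \E\norm{A-P_{J_{\mathrm{LU}}}A}_{2,\infty}
    & \cO(k^{1/2-p}) & \cO(\sqrt k\,\rho^{k/2})
\end{array}
\]
\end{corollary}

\begin{proof}
For the first two rows, use Corollary~\ref{cor:relative} and Theorem~\ref{thm:cur}. Take
$r=\lfloor(k-1)/2\rfloor$ under algebraic decay and $r=k-2$ under geometric decay.

For the last row, use Theorem~\ref{thm:lupp} and $k!\le k^k$. Under algebraic decay, with
$s=k^{2p}/C^2$,
\[
    e_k(\lambda)\le s^{-k}\prod_j(1+s\lambda_j)
    \le s^{-k}\exp\Bigl(k\int_0^\infty\log(1+x^{-2p})\,dx\Bigr),
\]
and the integral is finite. Under geometric decay,
\[
    e_k(\lambda)\le\prod_{i=1}^k\sum_{j\ge i}\lambda_j
    \le\frac{C^{2k}\rho^{k(k+1)}}{(1-\rho^2)^k}.
    \qedhere
\]
\end{proof}

The algebraic rate in the first row is that of the truncated SVD, and the geometric
rate is within a factor $\sqrt k$ of it. For comparison, the geometric bounds of
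\cite{Gilles2026} for greedy pivoting and of \cite{DivanGilles2026} for random pivoting
decay like $\rho^{k/2}$. Their LU bounds concern the best of the first $k$ iterates,
whereas the second row concerns the $k$th. The algebraic Frobenius rates agree with
those of \cite{DivanGilles2026}.

For relative error, Epperly \cite{Epperly2026} shows that randomly pivoted QR on $A$
reaches the factor $1+\varepsilon$ in $\cO(r/\varepsilon+r\sqrt{\log r})$ steps, each of
which depends on the residual of the previous one. The multistage algorithm of
\cite{Boutsidis2014} uses $(2+o(1))r/\varepsilon$ columns. Volume sampling needs only
$r/\varepsilon+r-1$ columns \cite{GuruswamiSinop2012}, but its standard implementation
starts from a full SVD. To our knowledge, Corollary~\ref{cor:relative} is the first
relative-error bound of this kind for a sketch with only as many rows as there are
selected columns.

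\section{Pivoting on a sketch for functions}
\label{sec:function}

\subsection{Notation}

Let $\mathcal X$ and $\mathcal Y$ be $\sigma$-finite measure spaces, and let
$f\in L^2(\mathcal X\times\mathcal Y)$ be real valued, with Schmidt expansion
\[
    f(x,y)=\sum_{j\ge1}\sigma_ju_j(x)v_j(y).
\]
Assume that more than $k$ of the $\sigma_j$ are nonzero. Integrating $f$ against $k$
independent copies of white noise in $x$ gives the sketch
\[
    s_i(y):=\sum_{j\ge1}\Omega_{ij}\,\sigma_jv_j(y),
    \qquad i=1,\ldots,k,
\]
where the $\Omega_{ij}$ are independent standard Gaussian variables. Given the sketch, we
draw pivots $y_1,\ldots,y_k\in\mathcal Y$ from the density
\[
    \frac{\det[s_i(y_l)]_{i,l=1}^k{}^{2}}
         {k!\,\det[\langle s_i,s_l\rangle]_{i,l=1}^k},
\]
which is the continuous form of \eqref{eq:rpqr} \cite{Hough2006}. Let $f_k$ be obtained
by projecting every slice $f(\cdot,y)$ onto the span of
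$f(\cdot,y_1),\ldots,f(\cdot,y_k)$.

\subsection{Error bound and rates}

\begin{theorem}[Relative error for functions]
\label{thm:function}
For every $0\le r\le k-2$,
\[
    \E\norm{f-f_k}_{L^2(\mathcal X\times\mathcal Y)}^2
    \le\frac{k+1}{k-r-1}\sum_{j>r}\sigma_j^2 .
\]
\end{theorem}

\begin{proof}
For almost every $y$, identify $f(\cdot,y)$ with $a(y):=(\sigma_jv_j(y))_j\in\ell^2$. Then
$s_i(y)=(\Omega a(y))_i$, and the Gram matrix of the sketch is
$\Omega\Lambda\Omega^\top$. We check the two places where the matrix proof used
finiteness.

First, Lemma~\ref{lem:gaussian} holds for $n=\infty$ and finite-dimensional
$W\subset\ell^2$. Indeed, $\sum_j\lambda_j<\infty$ makes $D(t)$ finite, and under the
weight in \eqref{eq:tilted} the entries of $\omega_i$ are still independent with
variances $\kappa_a(t_i)$. The remaining steps involve only the $k$-dimensional Gaussian
vectors $B^\top\omega_i$ and sums of nonnegative terms. Identity \eqref{eq:marginal}
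extends to columns in $\ell^2$ by truncation. The unconditional density of the pivots is
therefore $\vol(B)^2h(\range B)/k!$, where $B=[a(y_1)\ \cdots\ a(y_k)]$.

Second, sums over $J$ become $1/k!$ times integrals over $\mathcal Y^k$. The only such sum
evaluated in the proof of Theorem~\ref{thm:main} is \eqref{eq:sum-over-J}. It becomes
\[
    \frac1{k!}\int_{\mathcal Y^k}
    \Bigl(\det[\sigma_jv_j(y_l)]_{j\in S,\,l\in[k]}\Bigr)^2\,dy_1\cdots dy_k=\lambda^S,
\]
which follows by expanding the determinants and using orthonormality of the $v_j$. With
these changes, the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:relative}
apply as written.
\end{proof}

\begin{corollary}[Rates under smoothness]
\label{cor:smooth}
Let $f:[-1,1]^2\to\R$ be continuous.
\begin{enumerate}
\item If $\partial_x^qf$ exists and is $\alpha$-H\"older in $x$, uniformly in $y$, for
some integer $q\ge0$ and $0<\alpha\le1$, then
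$\E\norm{f-f_k}_{L^2}=\cO(k^{-(q+\alpha)})$.
\item If the slices $f(\cdot,y)$ extend to uniformly bounded holomorphic functions on
the Bernstein ellipse with parameter $\rho>1$, then
$\E\norm{f-f_k}_{L^2}=\cO(\sqrt k\,\rho^{-k})$.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, Taylor polynomials in $x$ on $m$ equal subintervals give an
approximation of rank $(q+1)m$ with error $\cO(m^{-(q+\alpha)})$. Apply
Theorem~\ref{thm:function} with $r=\lfloor(k-1)/2\rfloor$. In the second case, the
Chebyshev series in $x$ truncated after $r$ terms has error $\cO(\rho^{-r})$. Take
$r=k-2$.
\end{proof}

Under the same hypotheses, \cite{Gilles2026} obtains $\cO(k^{1/2-(q+\alpha)})$ and
$\cO(\sqrt k\,\rho^{-k/2})$ for greedy LU, in the stronger uniform norm.
Corollary~\ref{cor:smooth} gives convergence for every positive H\"older exponent, and it
doubles the geometric exponent.

\section{Conclusion}
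\label{sec:conclusion}

Columns selected from a Gaussian sketch by randomly pivoted QR are, in expected squared
Frobenius error, as accurate as the randomized SVD up to a factor $1+2/(k-1)$. This makes
the method asymptotically optimal among all column selection algorithms. The proof
averages over the sketch before estimating the error, and then needs only the
monotonicity of the resulting weight.

Several questions remain open. The identity in Lemma~\ref{lem:gaussian} relies on
rotational invariance, so it does not cover sparse or trigonometric sketches. We do not
treat methods that reuse one small sketch for many more pivots than it has rows. Finally,
for $k=2r$, Theorems~\ref{thm:cur} and~\ref{thm:lower} place the worst-case loss in
squared error of the best LU approximation between $\sqrt r$ and $r$, up to constants. We
do not know the correct exponent.

\appendix

\section{Proof of the lower bound for LU}
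\label{app:lower}

We use a random orthogonal matrix, whose square submatrices all have many small singular
values. Two known estimates for matrices with independent $N(0,1)$ entries are needed.
By \cite[Theorem~1.2]{Szarek1991}, there are absolute constants $C_1,c_1>0$ such that a
$t\times t$ matrix $G_0$ satisfies
\begin{equation}
    \Prob\bigl(\sigma_{t-d}(G_0)>C_1d/\sqrt t\,\bigr)\le C_1e^{-c_1d^2},
    \qquad 1\le d\le t/2 .
    \label{eq:szarek}
\end{equation}
By \cite[Theorem~II.13]{DavidsonSzarek2001}, an $N\times t$ matrix $G$ with $t\le N$
satisfies
\begin{equation}
    \Prob\bigl(\sigma_t(G)<\sqrt N-\sqrt t-s\bigr)\le e^{-s^2/2},
    \qquad s>0 .
    \label{eq:davidson}
\end{equation}

\begin{restatedtheorem}[Statement of Theorem~\ref{thm:lower}]
There is an absolute constant $c>0$ such that, for all $1\le r\le k$, some matrix $A$
with $\tau_r>0$ satisfies
\[
    \lVert A-\widehat A(I,J)\rVert_F^2\ge c\,\sqrt{\frac r{\log(2k/r)}}\;\tau_r^2
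\]
for all $I,J$ such that $\abs I=\abs J\le k$ and $A_{I,J}$ is invertible.
\end{restatedtheorem}

\begin{proof}
Choose an absolute integer $K\ge16$ with $(eK)^2e^{-K/32}<1/2$, and put $N=Kk$. For an
orthogonal matrix $U$ of order $N$, let
\[
    A=U\diag(N\,\Id_r,\,\Id_{N-r}),
    \qquad\text{so that}\qquad
    0<\tau_r^2=N-r\le N .
\]
Write $t=\abs I=\abs J$. If $t<r$, the squared error is at least $\sigma_r^2=N^2$, which
is sufficient. From now on, assume $r\le t\le k$.

We have $\widehat A(I,J)=RA$, where $R:=U_{:,J}U_{I,J}^{-1}\Id_{I,:}$ has trace $t$ and
Frobenius norm $\lVert U_{I,J}^{-1}\rVert_F$. All singular values of $A$ are at least $1$,
so
\begin{equation}
    \lVert A-\widehat A(I,J)\rVert_F^2
    \ge\norm{\Id-R}_F^2
    =N-2t+\lVert U_{I,J}^{-1}\rVert_F^2
    \ge\frac N2+\lVert U_{I,J}^{-1}\rVert_F^2 .
    \label{eq:lower-reduction}
\end{equation}
This proves the theorem when $r/\log(2k/r)$ is below any fixed absolute constant. We may
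therefore assume that this quantity is large.

Put $\ell_t:=\log(eN/t)\ge1$, so that there are at most $e^{2t\ell_t}$ pairs $(I,J)$ of
size $t$. Choose an absolute constant $K_1\ge1$ with $c_1K_1^2>2$ and
\[
    \sum_{t\ge1}C_1e^{-(c_1K_1^2-2)t}<\tfrac12,
\]
and set $d_t:=\lceil K_1\sqrt{t\ell_t}\,\rceil$. For an absolute constant $c_2>0$,
\begin{equation}
    \frac t{\ell_t}\ge\frac r{\ell_r}\ge\frac{c_2\,r}{\log(2k/r)} .
    \label{eq:t-over-ell}
\end{equation}
By our assumption, this ensures $d_t\le t/2$.

Now draw $U$ from Haar measure. For fixed $J$, the matrix $U_{:,J}$ has the distribution of
$G(G^\top G)^{-1/2}$, where $G$ is an $N\times t$ Gaussian matrix. In this representation,
\[
    \lVert U_{I,J}^{-1}\rVert_F\ge\sigma_t(G)\,\lVert G_{I,:}^{-1}\rVert_F .
\]
Since $t\le N/16$, \eqref{eq:davidson} gives $\sigma_t(G)\ge\sqrt N/2$ except with
probability $e^{-N/32}$. By \eqref{eq:szarek}, at least $d_t$ singular values of $G_{I,:}$
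are at most $C_1d_t/\sqrt t$, except with probability $C_1e^{-c_1d_t^2}$. When both events
hold,
\begin{equation}
    \lVert U_{I,J}^{-1}\rVert_F^2
    \ge\frac N4\cdot\frac{t}{C_1^2d_t}
    \ge\frac{N}{8C_1^2K_1}\sqrt{\frac t{\ell_t}} .
    \label{eq:inverse-large}
\end{equation}

The number of pairs $(I,J)$ of all sizes up to $k$ is at most $(eK)^{2k}$. The probability
that \eqref{eq:inverse-large} fails for some pair is thus at most
\[
    (eK)^{2k}e^{-Kk/32}+\sum_{t=r}^kC_1e^{-(c_1K_1^2-2)t\ell_t}<1 .
\]
Hence some $U$ satisfies \eqref{eq:inverse-large} for all pairs. Combining this with
\eqref{eq:lower-reduction} and \eqref{eq:t-over-ell} completes the proof.
\end{proof}

\end{document}
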